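\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Weak Fano Threefolds with $\rho=2$ over Non-Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify Sarkisov links of type II between terminal Fano threefolds with smooth central object, over any field of characteristic zero and equivariantly for any finite group. We assume that one of the two Fano threefolds has geometric class group of rank one, which is automatic for ordinary complex links. Besides the complex links, there are exactly 88 numerical types. Each of them is constructed over a number field.
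\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper starts from the main theorem of Cutrone and Marshburn \cite{CM13}. It lists the possible invariants of a smooth complex weak Fano threefold in the middle of a type II Sarkisov link between terminal Fano threefolds of Picard number one. Here \emph{weak Fano} means that the anticanonical divisor is nef and big.

Sarkisov links are also needed over non-closed fields and for finite group actions. There the list is incomplete, even for links starting from $\PP^3$. The centre of an extremal blow-up may split into several conjugate pieces, and the central object then has geometric Picard number greater than two. We find the missing links from the same Fano threefolds and decide their existence.

\begin{theorem}\label{main}
Let $\kk$ be a field of characteristic zero and $G$ a finite group. Let $X$ be a smooth weak Fano threefold over $\kk$ which is the central object of a $G$-equivariant Sarkisov link of type II between terminal Fano threefolds $Y$ and $Y^+$ of invariant Picard number one. Assume that $\Cl(Y_{\bar\kk})$ has rank one. Then one of the following holds.
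\begin{enumerate}
\item $\rho(X_{\bar\kk})=2$, so that the link is an ordinary Sarkisov link over $\bar\kk$.
\item The link has the invariants of one of the $88$ rows of Tables 1--3 in Section \ref{tables}.
\end{enumerate}
Conversely, each of the $88$ rows occurs over a number field, with $G$ trivial.
\end{theorem}

\begin{remark}
For $\kk=\C$ and trivial $G$, the assumption on $Y$ is automatic and only case (1) occurs. Nothing is assumed about the geometric class group of $Y^+$. In 54 rows the two ends have the same invariants (Table 1). In 5 rows they differ, but the two centres have equally many components (Table 2). In 29 rows the centre on $Y^+$ is geometrically connected (Table 3). In particular, the centre on $Y$ has at most 8 geometric components, and at most 7 if $Y$ is Gorenstein. Both bounds are sharp.

We do not classify the links for which both geometric class groups have rank at least two.
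\end{remark}

\subsection{Notations and Assumptions}

Let $\Gamma$ be the image of $\mathrm{Gal}(\bar\kk/\kk)\times G$ in the automorphism group of $\Pic(X_{\bar\kk})$. We may assume $\bar\kk=\C$, and we drop the base change from the notation. Our assumptions become:
\begin{enumerate}
\item[(i)] $X$ is smooth and $A=-K_X$ is nef and big;
\item[(ii)] the anticanonical morphism $\psi\colon X\to X'$ contracts no divisor;
\item[(iii)] $L=\Pic(X)^\Gamma$ has rank two;
\item[(iv)] both equivariant extremal contractions $\phi,\phi^+$ below are birational;
\item[(v)] $\Cl(Y)$ has rank one, and $\rho(X)=n+1$ with $n\ge2$.
\end{enumerate}
\[
\xymatrix{X \ar@{-->}[rr] \ar[d]_{\phi} \ar[dr]^{\psi}& & X^{+} \ar[d]^{\phi^{+}} \ar[dl] \\ Y & X' & Y^{+}}
\]
The flop $X^+$ is smooth and has the same Betti numbers as $X$ \cite{Ko89}. We identify $\Pic(X)$ with $\Pic(X^+)$. We allow $X$ to be Fano, in which case $X^+=X$. See \cite{Pro21} for the equivariant minimal model program. Put $a=A^3$, a positive even integer.

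We write $Q$ for the smooth quadric threefold. We write $V_\kappa$ and $W_v$ for factorial terminal Fano threefolds of Picard number one, of index two and degree $8\kappa$, and of index one and degree $v$, respectively. A \emph{double point} is a singularity $x^2+y^2+z^2+w^e=0$ with $e=2$ or $3$. A \emph{half-point} is a singularity $\frac12(1,1,1)$. We write $T_v$ for a Fano threefold of degree $v$ with half-points and with class group $\Z K$.

\subsection{History}

The links in case (1) of Theorem \ref{main} are treated in \cite{CM13}, together with \cite{MM81,JP08,JPR11}. Their existence was studied in \cite{BL12,ACM17,CM24,CM26}. These papers leave Nos.\ 59, 61 and 80 of the E1-E1 table of \cite{CM13} open, and we do not discuss them.

The closest earlier work on case (2) is by Fujita \cite{Fuj26}. He constructs the links from two lines on $W_{18}$ and $W_{22}$, which are our Nos.\ 61 and 62. Several other rows are also known. Nos.\ 27, 28 and 36--38 are classical Cremona transformations, and Nos.\ 69 and 70 are Fano threefolds from \cite{MM81}. Blow-ups of points on del Pezzo threefolds are studied in \cite{Pro13}. Links from a point on a Fano threefold of higher geometric Picard number are studied in \cite{KP24}.

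As in \cite{CM13}, our equations come from the method of Takeuchi \cite{Tak89}. We add a congruence from the non-invariant part of $\Pic(X)$, which lets us solve them by hand. The idea of constructing $X$ from a K3 surface with prescribed Picard lattice is taken from \cite{CM13,ACM17}.

By \cite{Mo82}, a birational extremal contraction of a smooth complex threefold is the blow-up of a smooth curve in the smooth locus (E1), a smooth point (E2), a double point (E3/E4), or a half-point (E5). We also use the following classifications.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(a)] \cite{Nam97,JR11,IP99} A Gorenstein terminal Fano threefold $Y$ has a smoothing with the same Picard group, index and degree. Let $h(Y)$ be $h^{1,2}$ of the smoothing. In Picard number one, $h=0$ for $\PP^3$ and $Q$, and $h=21,10,5,2,0$ for $V_1,\dots,V_5$. In index one, $v=2,4,\dots,18,22$ and $h=52,30,20,14,10,7,5,3,2,0$.
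\item[(b)] \cite[II]{Pro13} A smooth Fano threefold with $\rho\ge2$ and invariant Picard number one lies in one of the Mori--Mukai families below. Its Picard group has a basis $H_1,\dots,H_\rho$ which generates the nef cone. Here $H^+=\sum H_i$, $-K=r^+H^+$ and $v^+=-K\cdot(H^+)^2$.
\[
\begin{array}{c|cccccccc}
 &\text{2-6}&\text{2-12}&\text{2-21}&\text{2-32}&\text{3-1}&\text{3-13}&\text{3-27}&\text{4-1}\\ \hline
r^+&1&1&1&2&1&1&2&1\\
v^+&12&20&28&12&12&30&12&24\\
-K\cdot H_i^2&2&4&6&2&0&2&0&0\\
h^{1,2}&9&3&0&0&8&0&0&1
\end{array}
\]
\item[(c)] \cite{San96} A Fano threefold whose singularities are $n\ge2$ half-points, and whose canonical class is divisible in the class group, is a quartic in $\PP(1,1,1,2,2)$ or a sextic in $\PP(1,1,2,2,3)$.
\item[(d)] \cite{Bay94,San95} Among smooth Fano threefolds which have $\rho=1$ or are listed in (b), an involution with finitely many fixed points occurs only for $W_4$, $W_8$, $V_2$, $V_4$, 2-12, 3-1, 3-27 and 4-1.
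\item[(e)] \cite{Tak02} A threefold $T_v$ with $h^0(-K)=4$ has at most six half-points.
\item[(f)] \cite{JR06} A Gorenstein terminal Fano threefold with base points in $|-K|$ is one of the following: the blow-up of a sextic in $\PP(1,1,1,2,3)$ along the base curve of a pencil in $|\mathcal O(1)|$; the product of $\PP^1$ and a del Pezzo surface of degree one; or the intersection in $\PP(1,1,1,1,2,3)$ of a sextic and a quadric of rank four in the first four variables.
\end{enumerate}
\end{theorem}

Family 2-32 is the flag threefold, and 3-27 is $(\PP^1)^3$.

\section{The Picard Lattice}

\subsection{Equations and Bounds}

\begin{lemma}
The exceptional locus $E$ of $\phi$ is a disjoint union of $n$ conjugate prime divisors $E_i$. Analytically near each $E_i$, the map $\phi$ has one of the types E1--E5. The same holds for $\phi^+$, with $n^+$ divisors $E_j^+$ whose sum is $E^+$.
\end{lemma}

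\begin{proof}
The face contracted by $\phi$ is spanned by divisorial rays. Let $E=\sum E_i$ be the orbit of the exceptional divisor of one of them, and let $R_i$ be a conjugate ray with exceptional divisor $E_i$. The invariant relative Picard number is one, so $-E$ is $\phi$-ample and $E$ is the whole exceptional locus.

If the rays are not of type E1, a curve in $E_i\cap E_j$ would lie in both $R_i$ and $R_j$. If they are of type E1, a fibre $\ell\subset E_i$ has $E_i\cdot\ell=-1$ and $E\cdot\ell<0$. Then $E_j\cdot\ell=0$ for $j\ne i$, and a curve in $E_i\cap E_j$ would again lie in both rays. So the $E_i$ are disjoint.

Near $E_i$, the map $\phi$ is the contraction of $R_i$, unless $R_i$ has type E1 and $\phi(E_i)$ is a point. In that case $-K_{E_i}\equiv2A|_{E_i}$ is ample, so $E_i\cong\PP^1\times\PP^1$ with normal bundle $\mathcal O(-1,-1)$.
\end{proof}

Put $(x,y)=A\cdot x\cdot y$ and $q(x)=(x,x)$. This form is $\Gamma$-invariant and is unchanged by the flop. By (ii) and \cite{dCM02} it has signature $(1,n)$. The invariant movable cone is spanned by the pullbacks of $-K_Y$ and $-K_{Y^+}$, so
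\begin{equation}\label{mov}
q(M)>0\quad\text{for every nonzero invariant movable class }M.
\end{equation}

The class $E_1-E_2$ is orthogonal to $A$, so $q(E_i)<0$. In type E1 this says that the centres are rational curves. Hence $q(E_i)=-2$ in every type. Let
\[
s=(A,E_i),\qquad r=[L:\Z A+\Z E],\qquad \Delta=-\operatorname{disc}L,
\]
and define $s^+,r^+$ in the same way. Then
\begin{equation}\label{disc}
r^2\Delta=n^2s^2+2na .
\end{equation}
The same formula holds for $\phi^+$, unless $\phi^+$ blows up a single irrational curve.

\subsection{Torsion in the Class Group}

\begin{proposition}\label{torsion}
If $\Cl(Y)$ has torsion, then the link is No.\ 54.
\end{proposition}

\begin{proof}
Since $\Pic(Y)$ is torsion free, $\phi$ has type E5 and the torsion subgroup is $(\Z/2)^t$. The corresponding cover $\tilde Y\to Y$ is branched at every half-point, because these are conjugate. So $\tilde Y$ is a smooth Fano threefold. By the holomorphic Lefschetz formula, each involution in the covering group has eight fixed points. Thus $2^{t-1}n=8(2^t-1)$ and
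\[
-K_{\tilde Y}^3=2^t(a+n/2)=2^ta+8(2^t-1)\le64,
\]
so $t\le2$. The covering group has invariant Picard number one. By Theorem \ref{known}(b),(d), $\tilde Y$ is $V_4$, 2-12 or $V_2$, and it is $V_4$ if $t=2$. On $V_4$ each involution would act as $-1$ on $H^3$, by the topological Lefschetz formula. So $t=1$ and $n=8$. Call the involution $\sigma$. Its normal forms below follow from the finiteness of its fixed locus.

\emph{Case $V_4$.} Here $a=12$. The equations are $f_i(x)+f_i'(y)=0$ for $i=1,2$, with $x,y\in\C^3$ and $\sigma(x,y)=(x,-y)$. The pencil spanned by $f_1(x),f_2(x)$ has multiplicity two at the fixed points. It gives the movable class $A-\frac12E$. This class has $q=0$, contrary to \eqref{mov}.

\emph{Case 2-12.} Here $a=6$. The threefold $\tilde Y\subset\PP^3\times\PP^3$ consists of the pairs of points conjugate with respect to a net of quadrics with eight base points, and $\sigma$ swaps the factors. Take one ruling of a general quadric of the net. Each of its lines carries one conjugate pair, and these pairs sweep out a curve of bidegree $(2,4)$ through the base points. So $Y$ is covered by curves of anticanonical degree $6$ through all eight half-points. On $X$ these curves $f$ have $E\cdot f\ge8$ and $A\cdot f\le2$. Hence $E^+$ is a positive multiple of $cA-E$ with $c\ge4$, and $q(E^+)>0$. Then $\phi^+$ blows up a single curve and $Y^+$ is smooth with $\rho=8$, contrary to Theorem \ref{known}(b).

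\emph{Case $V_2$.} Here $a=4$, and $\tilde Y$ is given by
\begin{equation}\label{enr}
w^2=f(x)+g(x,y)+f'(y),\qquad \sigma(x,y,w)=(x,-y,-w),
\end{equation}
where $x,y\in\C^2$ and $g$ has bidegree $(2,2)$. The sections $x_iy_j,w$ define the anticanonical morphism of $X$, which has degree two onto a quadric cone. The $E_i$ map onto four planes of each ruling. So the covering involution sends $E$ to $4A-E$, and it exchanges the two sides of the link.
\end{proof}

\subsection{Numerical Checks}

From now on $\Cl(Y)=\Z$. The permutation module $\bigoplus\Z E_i$ has trivial $H^1$, so $L/\Z E=\Cl(Y)$. Thus $r$ is the divisibility of $K_Y$ in $\Cl(Y)$, and
\begin{equation}\label{perp}
\Pic(X)=L+\sum\Z E_i,\qquad L^\perp=\Big\{\sum c_iE_i:\sum c_i=0\Big\}.
\end{equation}
So $L^\perp$ is the root lattice $\mathsf A_{n-1}$ with its form multiplied by $-2$. The invariants of $\phi$ are as follows. We treat double points as curves of degree $d=0$.
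\begin{equation}\label{types}
\begin{array}{l|ccc}
\text{centres}&s&-K_Y^3&h^{1,2}(X)\\ \hline
\text{rational curves of degree }d&rd+2&a+n(2rd+2)&h(Y)\\
\text{points}&4&a+8n&h(Y)\\
\text{double points}&2&a+2n&h(Y)-n\\
\text{half-points}&1&a+n/2&
\end{array}
\end{equation}
The last column follows from Euler characteristics. It gives $n\le h(Y)$ for double points.

If $A$ is divisible in $\Pic(X)$, then both contractions have type E2 and both ends have even index. If $A$ is primitive, then intersecting with an extremal curve shows that
\begin{equation}\label{basis}
L=\Z A+\Z H,\qquad rH=\eps A+E .
\end{equation}
Here $\eps=-1$ for points or half-points with $r=3$, and $\eps=1$ otherwise. By Theorem \ref{known}(a),(c), the possibilities with $A$ primitive and $r\ge3$ are:
\begin{equation}\label{high}
{\footnotesize
\begin{array}{clc|l}
r&\text{centres}&s&(n,a,\Delta)\\ \hline
3&\text{lines}&5&(2,38,28),(3,30,45),(4,22,64),(5,14,85),(6,6,108)\\
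3&\text{conics}&8&(2,26,40),(3,12,72)\\
3&\text{cubics}&11&(2,14,60)\\
3&\text{quartics}&14&(2,2,88)\\
3&\text{points}&4&(2,38,24),(3,30,36),(4,22,48),(5,14,60),(6,6,72)\\
3&\text{half-points}&1&(2,26,12),(3,12,9)\\
4&\text{lines}&6&(2,44,20),(3,34,33),(4,24,48),(5,14,65),(6,4,84)\\
4&\text{conics}&10&(2,28,32),(3,10,60)\\
4&\text{cubics}&14&(2,12,52)
\end{array}}
\end{equation}

\begin{lemma}\label{glue}
Let $\bar x$ be the $\Gamma$-average of $x\in\Pic(X)$. If $-2<q(x-\bar x)<0$, then $x-\bar x=\pm(E_i-E/n)$ for some $i$. In particular $q(x-\bar x)=-2+2/n$ and $n\bar x\equiv\pm E \bmod nL$.
\end{lemma}

\begin{proof}
Write $x\equiv\sum c_iE_i \bmod L$. Then $q(x-\bar x)=-\frac2n\sum_{i<j}(c_i-c_j)^2$. The sum lies strictly between $0$ and $n$ only if all the $c_i$ but one are equal, and the remaining one differs from them by $1$.
\end{proof}

If $n^+\ge2$, the lemma applies to $x=E_j^+$. Therefore
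\begin{equation}\label{dich}
n^+=1,\qquad\text{or}\qquad n^+=n\ \text{ and }\ E^+\equiv\pm E \bmod nL .
\end{equation}

\begin{lemma}\label{free}
The system $|A|$ is free. No $x\in\Pic(X)$ has $q(x)=-2$ and $(A,x)=0$. If $a=2$, the two sides of the link are isomorphic.
\end{lemma}

\begin{proof}
Suppose $|A|$ has base points, and apply Theorem \ref{known}(f) to $X'$. In the first two cases, the pencil of del Pezzo surfaces of degree one is invariant and has $q=0$. In the third case, the rulings of the quadric give pencils $F_1,F_2$ with $q(F_i)=0$ and $q(F_1-F_2)=-2$. Since $q$ is divisible by $4$ on $L^\perp$, the group $\Gamma$ cannot swap them. In each case we contradict \eqref{mov}.

So a general $S\in|A|$ is a smooth K3 surface on which $A$ is ample. The second claim follows from Riemann--Roch on $S$. If $a=2$, then $X'$ is a double cover of $\PP^3$, and the covering involution exchanges the two sides.
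\end{proof}

\section{The Case $n^+=n$}

\subsection{Equations and Bounds}

Both ends have class group of rank one, and by Proposition \ref{torsion} we may assume that neither has torsion. The two sides share $n$, $a$ and $\Delta$.

\emph{Suppose $A$ is divisible.} The ends have even index and equal degree, so $r=r^+$ and $E+E^+=(8n/a)A$. Reading \eqref{dich} in $L/\Z E$ gives $a\mid 8r$. The solutions are Nos.\ 30--34 and 36--38.

\emph{Suppose $A$ is primitive and $r=r^+$.} Then $s=s^+$ by \eqref{disc}, and $E+E^+=cA$ with $c=2ns/a\in\Z$. Also $E^+-E=(c+2\eps)A-2rH$. So \eqref{dich} gives
\[
(\mathrm I)\ \ a\mid 2s,\qquad\text{or}\qquad(\mathrm{II})\ \ n\ge3,\quad n\mid 2r,\quad n\mid c+2\eps .
\]
For $r=1$ only (I) is possible. By \eqref{types} and Theorem \ref{known}(a), the solutions $(a,n)$ are:
\[
\begin{array}{l|l}
\text{half-points}&(2,n)\\
\text{double points}&(2,n),(4,n)\text{ with }n\le5\\
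\text{lines}&(2,n)\text{ with }n\le5,\quad(6,n)\text{ with }n\le4\\
\text{conics}&(2,2),(4,2),(4,3)\\
\text{points, cubics, quartics}&(2,2)
\end{array}
\]
By Lemma \ref{free}, conics are not linked to points. For $r=2$ we have $s=2d+2$ and $a=8\kappa-n(4d+2)$, and the solutions $(\kappa,n)$ are:
\[
\begin{array}{c|l|l}
d&(\mathrm I)&(\mathrm{II})\\ \hline
0&(1,2),(1,3),(2,6),(2,7)&(2,4)\\
1&(2,2),(4,4),(4,5),(5,6)&(5,4)\\
2&(3,2),(4,2),(4,3)&\\
3&(4,2)&\\
4&(5,2)&
\end{array}
\]
For $r\ge3$ we use \eqref{high}. Condition (I) gives two quartics on $Q$, and six lines or three conics on $\PP^3$. Condition (II) gives three lines, six lines, three conics or six points on $Q$, and four lines on $\PP^3$. After the eliminations below, these solutions complete Table 1.

\emph{Suppose $A$ is primitive and $r>r^+$.} Reading \eqref{dich} in $L/\Z A$ gives $n\mid r\pm r^+$. By \eqref{disc},
\[
(s^+)^2=\big((r^+)^2\Delta-2na\big)/n^2 .
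\]
The positive values of the right-hand side are:
\[
\begin{array}{c|c|l}
(r,r^+)&\text{possible }n&(n,a,(s^+)^2)\\ \hline
(2,1)&3&(3,6,1),\ (3,10,4),\ (3,2,8)\\
(3,1)&2,4&(2,14,1),\ (2,2,20)\\
(3,2)&5&(5,14,4),\ (5,14,8)\\
(4,1)&3,5&\text{none}\\
(4,2)&2,3,6&(2,28,4),\ (2,12,40),\ (3,10,20),\ (6,4,8)\\
(4,3)&7&\text{none}
\end{array}
\]
The five squares give Table 2.

\subsection{Elimination of Cases}

\begin{proposition}
Double points on $V_1$ and three conics on $\PP^3$ do not occur.
\end{proposition}

\begin{proof}
Take $x=H-E_1-E_2$ in the first case and $x=H-E_1$ in the second. Then $q(x)=-2$ and $(A,x)=0$, contrary to Lemma \ref{free}.
\end{proof}

\begin{proposition}\label{six}
For half-points with $r=1$ and $a=2$, we have $n\le5$.
\end{proposition}

\begin{proof}
By Theorem \ref{known}(e) we may assume $n=6$. Write $X'$ as $y^2=f$, where $f$ is a sextic on $\PP^3$. Each $E_i$ maps isomorphically onto a plane $\Pi_i$, on which $y$ is a cubic form $g_i$. Since $(E_i,E_j)=0$, the images of $E_i$ and $E_j$ in $X'$ have finite intersection. So the planes are distinct, and
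\begin{equation}\label{sign}
g_i=-g_j\not\equiv0\quad\text{on }\Pi_i\cap\Pi_j .
\end{equation}
Hence $g_i$ vanishes wherever $\Pi_i$ meets two other planes, and no three planes contain a line.

A general $S\in|A|$ is a double plane with six tritangent lines $\ell_i\subset\Pi_i$. The $g_i$ form a section of $\eta(3)$, where $\eta$ is the line bundle on $\bigcup\ell_i$ obtained by gluing with $-1$ at every node. Since $H^1(\eta(3))=H^0(\eta)^*=0$, this section extends over any small deformation of the lines. So does $S$, with its curves $E_i\cap S$. The map from deformations of $(X,S)$ to $\Pic(X)$-polarized deformations of $S$ is smooth, by the extension \cite[Section 6]{CHNP13} of a theorem of Beauville. After deforming $X$, we may therefore assume that the six lines are general.

Suppose all the $\Pi_i$ contain a point $o$. The quadratic term of $f$ at $o$ is a square on six general lines, so it equals $\lambda^2$ for a linear form $\lambda$. The linear term of $g_i$ is $\pm\lambda$, and three of the signs agree. By \eqref{sign}, $\lambda$ vanishes at the vertices of a triangle, so $\lambda=0$. Then $f$ has multiplicity at least four at $o$, and $X'$ is not terminal.

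So the equations of the $\Pi_i$ satisfy exactly a pencil of linear relations. This pencil is a line $m$ in the projective plane of relations among the $\ell_i$. That plane contains six general lines $m_k$, given by the vanishing of the $k$-th coefficient. On $\Pi_i\cap\Pi_j$, the other four planes cut out zeros of the cubic $g_i$, so two of them cut out the same point. Thus for every pair $\{i,j\}$, the line $m$ contains a point $m_k\cap m_l$ with $\{k,l\}$ disjoint from $\{i,j\}$. But $m$ either equals some $m_k$, or contains at most two of these fifteen points. In both cases the condition fails for some $\{i,j\}$.
\end{proof}

\section{The Case $n^+=1$}

Now $\Cl(Y^+)$ has rank $n$. If $A$ is divisible, then $Y^+$ has degree $48$ by Theorem \ref{known}(b). So $a=40$, and we get No.\ 73. For the rest of this section $A$ is primitive. By Lemma \ref{free}, $a\ge4$.

\subsection{Contraction to a Curve}

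Here $Y^+$ is listed in Theorem \ref{known}(b), and $\Gamma$ permutes $H_1,\dots,H_n$ transitively. Let the centre $C^+$ have genus $g^+$, and put $d^+=H_i\cdot C^+$.

Since $L=\Z A+\Z H^+$, equation \eqref{basis} gives $rH^++E=mA$ with $m>0$ and $m\equiv-\eps\bmod r$. In all eight families $q(H_i-H^+/n)=-2+2/n$. So $H^+\equiv\pm E\bmod nL$ by Lemma \ref{glue}. This gives $r\equiv\mp1\bmod n$, and then $m=nj$ for an integer $j$. Computing $q(H^+)$, $(A,H^+)$ and $q(E^+)$, we obtain
\begin{gather}
j(ja-2s)=N:=\frac{r^2v^++2n}{n^2},\label{Neq}\\
d^+=\frac{r^+v^+}{n}-\frac{ja-s}{r},\qquad 2g^+-2=a-(r^+)^2v^++2r^+nd^+ .\notag
\end{gather}
As $a$ is even, $j$ divides $N/2$.

\emph{Case $r=1$.} The last column below lists the $s$ for which $a\ge4$ is even and $g^+\ge0$.
\[
\begin{array}{c|cc|ccc|l}
Y^+&N&j&a&d^+&2g^+-2&s\\ \hline
\text{2-6}&4&1&2s+4&2-s&-2s&1\\
&&2&s+1&4-s&5-3s&\\
\text{2-32}&4&1&2s+4&8-s&20-6s&1,2,3\\
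&&2&s+1&10-s&33-7s&3,5\\
\text{2-12}&6&1&2s+6&4-s&2-2s&1,2\\
&&3&(2s+2)/3&8-s&(38-10s)/3&\\
\text{2-21}&8&1&2s+8&6-s&4-2s&1^*,2,3\\
&&2&s+2&10-s&14-3s&2^*,4\\
&&4&(s+1)/2&12-s&(41-7s)/2&\\
\text{3-1}&2&1&2s+2&2-s&2-4s&1\\
\text{3-27}&2&1&2s+2&6-s&26-10s&1,2\\
\text{3-13}&4&1&2s+4&6-s&10-4s&1^*,2,3\\
&&2&s+1&8-s&19-5s&3\\
\text{4-1}&2&1&2s+2&4-s&10-6s&1,2
\end{array}
\]
The starred entries do not occur. For $2^*$, the equality $h^{1,2}(X)=h^{1,2}(Y^+)+g^+$ would read $12=5$. The same equality shows that the entry $s=4$ means conics on $W_{18}$, and not points on $W_{22}$.

For $1^*$, Lemma \ref{glue} gives $E_i=A-H_i$ after renumbering. So $C^+$ lies on two distinct prime divisors of classes $H^+-H_1$ and $H^+-H_2$. Their intersection has $H^+$-degree $8$ on 2-21 and $14$ on 3-13, while $C^+$ has degree $10$ and $15$. This is impossible. The 19 remaining entries are Nos.\ 60--66, 75--80 and 83--88.

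\emph{Case $r\ge2$.} There are four pairs $(n,r)$. We use $nj\equiv-\eps\bmod r$.
\begin{itemize}
\item $(2,3)$: Here $N\in\{28,46,64\}$. By \eqref{high}, the only solution of \eqref{Neq} is $(j,s,a)=(1,5,38)$. This is No.\ 69.
\item $(3,4)$: Here $N\in\{22,54\}$. The only solution is $(1,6,34)$. This is No.\ 70.
\item $(4,3)$: Here $N=14$. The only solution is $(1,4,22)$, and it has $d^+=0$.
\item $(3,2)$: Here $N\in\{6,14\}$. We get $j=1$ and $(s,a)=(4,14)$, $(4,22)$, $(2,10)$ or $(2,18)$. The first two are Nos.\ 67 and 68. For the last two, the Hodge numbers would give $7=6$ and $2=1$.
\end{itemize}
When $v^+=12$ in these cases, $d^+>0$ forces $r^+=2$.

\subsection{Contraction to a Point}

Equation \eqref{disc} for $\phi^+$ reads
\begin{equation}\label{pt}
(r^+)^2\Delta-2a=(s^+)^2\in\{1,4,16\}.
\end{equation}
If $r\ge3$, the only solution in \eqref{high} is $(4,22,48)$, which is No.\ 74. If $r\le2$, then $4\Delta-2a>16$, so $r^+=1$.

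For $r=1$ we get $(s^+)^2=n^2s^2+2(n-1)a$. So $(n,s,a,s^+)=(2,1,6,4)$. Then $Y^+$ is smooth of degree $14$, contrary to Theorem \ref{known}(b).

For $r=2$ we get $(s^+)^2=n^2(d+1)^2+(n-4)a/2$, with $a=8\kappa-n(4d+2)$. So $n\le4$. If $n=4$, then $d=0$, $s^+=4$ and $Y^+$ is 4-1, which is No.\ 81. If $n=3$, then $(d,a,s^+)=(0,10,2)$, which is No.\ 82. If $n=2$, then $(d,a,s^+)=(2,20,4)$ or $(1,12,2)$, which are Nos.\ 71 and 72.

This proves the first half of Theorem \ref{main}.

\section{Geometric Realization of Cases}

\subsection{Reduction to Complex Threefolds}

For each row we construct a complex threefold satisfying (i) and (ii), with one of the two prescribed contractions. It comes with $n$ labelled classes, either the $E_i$ or the $H_i$. We call it \emph{symmetric} if, for a transitive group of permutations, each relabelled copy is joined to it by a connected family of such labelled contractions.

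\begin{lemma}\label{descent}
A symmetric threefold has a deformation which is defined, with its contraction, over a number field, and which satisfies (i)--(iii) for the Galois group.
\end{lemma}

\begin{proof}
Embed the threefold by a large multiple of the ample class $A+\phi^*(-K_Y)$, or of its analogue for $\phi^+$. Deformations of weak Fano threefolds are unobstructed \cite{Min01}. So the contractions in question are parametrized by a smooth open subset of the Hilbert scheme. The connected component containing our threefold is irreducible and defined over a number field. Its monodromy on the Picard group contains the relabellings. By Hilbert's irreducibility theorem, the same holds for the Galois action at some closed point. This action fixes $A$ and the polarization, so its invariants have rank two.
\end{proof}

\begin{lemma}\label{second}
Let $X$ satisfy (i)--(iii), and let $\phi$ be the left-hand contraction in one of Nos.\ 1--49, 55--76, 78--82. Then $\phi^+$ is birational, and the link is the one in that row.
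\end{lemma}

\begin{proof}
These rows are determined by $\phi$, so by the first half of Theorem \ref{main} it suffices to exclude fibrations. In none of them is $\Delta$ a square, so $L$ has no nonzero class with $q=0$. This excludes fibrations over a curve. It also shows, by the proof of Lemma \ref{free}, that $|A|$ is free. If $a=2$, the covering involution finishes the proof. So let $a\ge4$, and suppose $\phi^+$ is a conic bundle.

Its base $U$ is a smooth del Pezzo surface of invariant Picard number one. Pullback embeds $\Pic(U)$ in $\Pic(X)$, doubles the form, and sends $K_U^\perp$ into $L^\perp$. A root lattice of type $\mathsf A$ contains no $\mathsf D_5$, so $K_U^2\ge5$. If $U\ne\PP^2$, apply Lemma \ref{glue} to a pencil of conics on $U$. This gives $8/K_U^2=2-2/n$. Since $\rho(U)\le n$, either $n=2$ and $U=\PP^1\times\PP^1$, or $n=5$ and $K_U^2=5$.

Let $M$ be the pullback of the ample invariant generator of $\Pic(U)$. Put $u=(A,M)$ and $\iota=[L:\Z A+\Z M]$. As $A$ has degree two on a fibre, $\iota\in\{1,2\}$. The discriminant formula for conic bundles gives $u\le-4K_U\cdot M$. Thus
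\[
u^2=\iota^2\Delta+a\,q(M),
\]
where $q(M)=2$ and $u\le12$; or $n=2$, $q(M)=4$ and $u\le16$; or $n=5$, $q(M)=10$ and $u\le20$. From the columns $a$ and $\Delta$ of the tables, the only solutions are the following.
\begin{itemize}
\item Nos.\ 31 and 32, with $\iota=1$. But $A$ is divisible, so $\iota=2$.
\item Nos.\ 13, 40 and 58, with $q(M)=4$ and $\iota=1,2,1$. Lemma \ref{glue} gives $M\equiv E\bmod 2L$, hence $\iota\equiv r\bmod2$. But $r=2,1,4$.
\item No.\ 75, with $\iota=1$ and $u=8$. But then $M=mA-E$ and $u=8m-4$.
\item Nos.\ 47, 65 and 79, with $U=\PP^2$ and $u=12,10,10$. The discriminant curve has degree $12-u$. So the Euler characteristic of $X$ is $6$ in the first case and at least $8$ in the others. By \eqref{types} it is $0,4,6$.\qedhere
\end{itemize}
\end{proof}

\subsection{K3 Surfaces}

Fix an even $v>0$ and at most seven integers $d_i\ge0$. Let $\Lambda(v;d_i)$ be the lattice with basis $H,E_i$ and
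\[
H^2=v,\qquad H\cdot E_i=d_i,\qquad E_i\cdot E_j=-2\delta_{ij}.
\]
Put $B=H+\frac12\sum d_iE_i$ and $D=2B^2$. For a class $x$, let $k(x)$ be its coefficient of $H$, and put $z_i(x)=x\cdot E_i$. Then
\begin{equation}\label{form}
2\,x\cdot x'=kk'D-\sum z_iz_i',\qquad z_i\equiv kd_i \bmod 2 .
\end{equation}
The only roots orthogonal to $B$ are the $\pm E_i$. So there are K3 surfaces $S$ with Picard lattice $\Lambda(v;d_i)$, on which $B$ is nef and the $E_i$ are smooth rational curves. They are the very general members of one irreducible family \cite{Dol96}. This family is stable under permuting curves $E_i$ of equal degree. Every other irreducible curve on $S$ has $k\ge1$ and all $z_i\ge0$.

\begin{lemma}\label{K3}
Let $P\in\Pic(S)$ have $k(P)=r>0$, all $z_i(P)\ge0$, and $P^2=p$.
\begin{enumerate}
\item Let $p>0$. An irreducible curve $x$ other than the $E_i$, with $P\cdot x\le0$, has $x^2=-2$ and $k(x)^2<2r^2/p$. An elliptic curve $x$ has $P\cdot x>p/2r$.
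\item Let $r=1$. Then $P$ is not a sum of two classes with $h^0\ge2$. If $p\ge-2$, a general member of $|P|$ is smooth and irreducible. If $p<-2$, then $|P|$ is empty.
\item Let $r=1$ and $p=4,6,8$ or $10$. Then $|P|$ embeds the surface $\bar S$ obtained by contracting the $E_i$ with $z_i(P)=0$. The image is an anticanonical divisor on $\PP^3$ if $p=4$, on $Q$ and on a smooth $V_3$ if $p=6$, on a smooth $V_4$ if $p=8$, and on the smooth $V_5$ if $p=10$. In each case the choices of threefold form an irreducible family.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\sum z_i(P)^2=r^2D-2p$ and $\sum z_i(x)^2=k^2D-2x^2$. Apply the Cauchy--Schwarz inequality to \eqref{form}. If $P\cdot x\le0$, we get $x^2=-2$ and $r^2k^2D^2\le(r^2D-2p)(k^2D+4)$, which gives the first bound. If $x^2=0$, we get $2P\cdot x\ge k\big(rD-\sqrt{r^2D^2-2pD}\big)>p/r$.

(2) A class with $h^0\ge2$ has $k\ge1$, which gives the first claim. A member of $|P|$ has the form $C+\sum m_iE_i$ with $C$ irreducible, and $C^2<p$ unless all $m_i=0$. Since $C^2\ge-2$ and $h^0(C)=C^2/2+2$, the other claims follow from Riemann--Roch and Bertini's theorem.

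(3) By (1), (2) and \cite{SD74}, $|P|$ embeds $\bar S$, and the image is cut out by quadrics if $p\ge8$. If $p=6$, the quadric containing $\bar S$ is smooth, since the rulings of a singular quadric would contradict (2). A general cubic through $\bar S$ for $p=6$, and a general pencil of quadrics for $p=8$, define smooth threefolds by Bertini's theorem.

Let $p=10$. By \cite[Section 2]{DK18}, $\bar S$ is canonically a quadric section of a three-dimensional linear section of the cone over $\Gr(2,5)$, and it misses the vertex. Suppose this threefold is not a smooth $V_5$. As in \cite[Section 5]{ACM17}, the image of $S$ in $\Gr(2,5)$ then lies on a Schubert hyperplane. So two independent sections of the dual tautological bundle on $S$ span a subsheaf of rank one. Its saturation and the quotient decompose $P$ into two classes with $h^0\ge2$, contrary to (2).
\end{proof}

We check (i) and (ii) as follows. Suppose that $S\in|A|$ meets every prime divisor and that $A|_S$ is ample. Then $A$ is nef, and $A^2\cdot F>0$ for every prime divisor $F$. So $A$ is big and $\psi$ is small. In particular $q$ is nondegenerate, and $\Pic(X)$ injects into $\Pic(S)$. Below, $S$ meets every prime divisor for one of two reasons. Either $\Pic(X)$ visibly injects into $\Pic(S)$, or $S$ is the strict transform of an ample divisor under a blow-up of points on it.

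\subsection{Gorenstein Cases}

By Lemmas \ref{descent} and \ref{second}, it suffices here to construct a symmetric $X$.

\begin{proposition}
Nos.\ 1, 13--28, 30--43, 47--49, 55--59, 67--74, 81 and 82 exist.
\end{proposition}

\begin{proof}
For No.\ 81, take a general cubic with four linearly independent nodes. It is factorial. The quadrics through the nodes give a free system $|A|$, which contracts only the six lines joining them. This family is symmetric.

In the other rows, take $S$ with lattice $\Lambda(v;d,\dots,d)$, where $v=-K_Y^3/r^2$, and $d=0$ for points and double points. Apply Lemma \ref{K3}(3) to $P=H$. If $Y$ is $\PP^3$, $Q$, $V_3$, $V_4$ or $V_5$, this puts $\bar S$ on a smooth $Y$. For $V_2$, $W_6$, $W_8$ and $W_{10}$, let $Y$ be the cyclic cover of $\PP^3$, $Q$, $V_4$ and $V_5$, of degree $2,3,2,2$, branched along $\bar S$. The ramification divisor is an anticanonical copy of $\bar S$, and the singularities of $Y$ are double points over the nodes of $\bar S$.

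Blow up the images of the $E_i$ in $Y$ to get $X$. Then $S\in|A|$, and $A|_S$ has $k=r$ and $z_i=s$. We must show that it is ample. By Lemma \ref{K3}(1) this holds if $a\ge2r^2$. Otherwise we must exclude solutions of
\[
0<k^2<2r^2/a,\quad z_i\equiv kd \bmod 2,\quad \sum z_i^2=k^2D+4,\quad \sum z_i\ge rkD/s,
\]
where $D=\Delta/n$. The first three conditions have no solution for Nos.\ 13, 15, 18, 21, 22, 25 and 27. In the other rows they have solutions only for the $k$ shown, and the last condition fails:
\[
\begin{array}{c|cccccccccc}
\text{No.}&17&20&24&26&28&35,59&48,49&55&57&58\\ \hline
k&1&1&1&2&2&1&1&1&1&1\\
\max\sum z_i&12&8&10&18&18&8&6&7&8&6\\
rkD/s&13&\frac{28}3&\frac{54}5&\frac{132}7&\frac{56}3&9&8&\frac{15}2&\frac{90}{11}&\frac{32}5
\end{array}
\]
For Nos.\ 37 and 38, $A|_S$ is twice the class in Nos.\ 48 and 49.

So (i) and (ii) hold, and $\Pic(X)=\Pic(S)$. In particular $\Cl(Y)=\Z$. All choices vary in an irreducible family which is stable under relabelling, so $X$ is symmetric.
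\end{proof}

For $W_v$ with $v\ge12$ we add one more curve $E_0$ to the lattice. We then place $S$ on $W_v$ by a known link: one of the E1-E3 links of \cite{CM13}, or the inverse of Iskovskikh's double projection \cite{IP99}.

\begin{proposition}
Nos.\ 2--12, 29, 44--46, 60--66, 75, 76 and 78--80 exist.
\end{proposition}

\begin{proof}
If $Y$ is to be smooth, take $S$ with lattice $\Lambda(v;d_0,d,\dots,d)$ and curves $E_0,\dots,E_n$. Here $d_0=1$ if $v=22$, and $d_0=0$ otherwise. Put $F=0$. If $Y$ is to have $n$ double points, then $v=12$ or $14$. In this case take $\Lambda(v;0,\dots,0)$ with curves $E_0,\dots,E_{n-1}$, and put $F=E_1+\dots+E_{n-1}$.

Let $R=H-2E_0$. For $v=12,14,16,18,22$, Lemma \ref{K3}(3) with $P=R$ puts $\bar S$ on $Z=\PP^3,Q,V_4,V_5,V_5$. Let $e$ be the index of $Z$, and put $C=eR-H+E_0-F$.

\emph{Step 1: $|C|$ has a smooth irreducible member.} For $v\ge16$ we have $C=H-3E_0$, and Lemma \ref{K3}(2) applies.

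Let $v=12$ or $14$ and $F=0$. Then $C=3H-7E_0$ or $2H-5E_0$. By Lemma \ref{K3}(1), a curve $x$ with $C\cdot x\le0$ is a root of the form $H-mE_0-\sum_{i\ge1} m_iE_i$. Some $m_i$ is nonzero, because $v/2+1$ is not a square. From $x^2=-2$ we get
\[
H\cdot x=v/2-1+m^2+\sum m_i^2\ge v/2+m^2.
\]
So $C\cdot x$ is at least $3m^2-14m+18$ or $2m^2-10m+14$, and both are positive. Thus $C$ is ample. It is free by the bound on elliptic curves and \cite{SD74}.

Now let $F\ne0$. All intersection numbers on $S$ are even. A curve $x=kH-\sum y_iE_i$ with $k\ge1$ has $\sum y_i^2\le k^2v/2+1$. For $v=12$, the Cauchy--Schwarz inequality gives $C\cdot x\ge36k-\sqrt{212(6k^2+1)}$. This exceeds $-2$ if $k\ge2$. If $k=1$, then $\sum y_i^2\le7$ gives $C\cdot x\ge2$ directly. For $v=14$ and $n\le4$ we get $C\cdot x\ge28k-\sqrt{112(7k^2+1)}>-2$. In these cases $C$ is nef and primitive, and it is free by evenness. For $v=14$ and $n=5$, the same argument shows that $|C+E_4|$ is an elliptic pencil. By evenness, its fibre containing $E_4$ has two components, and $C$ is the other one.

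\emph{Step 2: the link.} The image $\bar C\subset Z$ has an ordinary node or cusp at the image of each component of $F$. Its blow-up $Z'$ is factorial with $\rho=2$, and has one double point over each singular point of $\bar C$. The curve $\bar C$ is Cartier on $\bar S$. So $\bar S$ lifts isomorphically to an anticanonical divisor of $Z'$, which passes through the double points. On it, $-K_{Z'}$ restricts to the ample class $H-E_0$. Hence $Z'$ is weak Fano with small anticanonical map, and its flopping curves miss $\bar S$.

The degree and arithmetic genus of $\bar C$ are $(8,6)$, $(8,4)$, $(4,0)$, $(6,1)$, $(5,0)$. By Riemann--Roch, $\bar C$ lies on a member of $|(e-1)R|$. This gives an effective divisor on $Z'$ whose restriction to $\bar S$ is the curve $E_0$. That divisor is therefore prime, is not movable, and misses the double points. So it is contracted on the other side of the link. It has $q=-2$ and $s=2+d_0$, so its image is a double point if $d_0=0$, and a line if $d_0=1$. We obtain a factorial $W_v$ which contains the model of $S$ given by $|H|$ as an anticanonical divisor.

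\emph{Step 3: smooth $Y$.} Blow up the images of $E_1,\dots,E_n$. By Lemma \ref{K3}(1), the result is a factorial weak Fano threefold with small anticanonical map and at most one double point. A $\Q$-factorial Gorenstein terminal weak Fano threefold is smoothable and has unobstructed deformations \cite{Min01}. A smoothing is the required $X$. The construction is stable under relabelling $E_1,\dots,E_n$, and the deformation spaces are smooth. So $X$ is symmetric.

\emph{Step 4: double points.} Blow up all $n$ double points $p_i$ of $Y=W_v$. By Lemma \ref{K3}(1) we get the required $X$. The construction singles out $E_0$, so we must still prove symmetry.

By \cite[Theorem 1.1]{BKM25}, a factorial terminal $W_{12}$ or $W_{14}$ is a linear section of $\Sigma=\mathrm{OGr}_+(5,10)\subset\PP^{15}$ or $\Sigma=\Gr(2,6)\subset\PP^{14}$. It is cut out by a space $J$ of linear forms of dimension $h(Y)$. Let $J_i$ be the space of linear forms vanishing on the tangent space of $\Sigma$ at $p_i$. Then $J\cap J_i$ is spanned by one form $w_i$.

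First, the points $p_j$ with $j\ne i$ impose independent conditions on $J_i$. Indeed, restriction embeds $J_i/\langle w_i\rangle$ in $H^0(S,H-2E_i)$, and both spaces have dimension $v/2-2$. The forms vanishing at all $p_j$ correspond to $H^0(S,H-E-E_i)$. This class has square at least $-4$, so by Lemma \ref{K3}(2) these forms have codimension $n-1$.

Second, the $w_i$ are linearly independent. Let $x_0$ be the equation of the image of $S$ in $Y$, and let $\lambda\in J^*$ vanish on all $w_i$. The equations $w+t\lambda(w)x_0=0$, for $w\in J$, define threefolds which contain this image and are singular at the $p_i$. Their blow-ups deform $X$ and fix $S$. This gives a class in $H^1(T_X(-S))=H^1(\Omega_X^2)$, a space of dimension $h(Y)-n$. The class vanishes only if $\lambda\in H^0(N_{Y/\Sigma}(-1))$ lifts to $H^0(T_\Sigma(-1)|_Y)$. That group is zero by the Koszul resolution, since Bott's theorem gives $H^i(T_\Sigma(-1-i))=0$ for $0\le i\le h(Y)$. So the $\lambda$ form a space of dimension at most $h(Y)-n$, as required.

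The data $(p_i,w_i,J)$ with these two independence properties form an open subset of a tower of Grassmann bundles over an open subset of $\Sigma^n$. This variety is irreducible, and it contains $Y$ with each of its labellings. So $X$ is symmetric.
\end{proof}

\subsection{The Remaining Cases}

\begin{proposition}
Nos.\ 50--54 exist.
\end{proposition}

\begin{proof}
In each case a covering involution exchanges the two sides, so it suffices to construct a symmetric $X$.

\emph{No.\ 54.} Take a general equation \eqref{enr}, and blow up the half-points of the quotient. The sections $x_iy_j,w$ generate $A$. The contracted curves lie over $x=0$, over $y=0$, or over the sixteen lines $f(x)=f'(y)=0$. So $\psi$ is small. We can permute the roots of $f$ and of $f'$, and we can swap $x$ and $y$. So $X$ is symmetric.

\emph{Nos.\ 50--53.} Take $S$ with lattice $\Lambda(2;1,\dots,1)$. It is a double plane $y^2=f_0$ with $f_0$ smooth. The $E_i$ map to lines $\ell_i$, no three of them concurrent. Regard the plane as $x_0=0$ in $\PP^3$. Choose planes $\Pi_i=\{x_i=0\}$ for $1\le i\le5$, with $\ell_i\subset\Pi_i$ for $i\le n$, such that any four of $x_0,\dots,x_5$ are independent. For $i\le n$, the cubic form $y|_{E_i}$ on $\ell_i$ extends uniquely to a form on $\Pi_i$ of the shape
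\[
g_i=\sum_{j\ne i}c_{ij}\prod_{l\ne i,j}x_l\qquad(1\le j,l\le5).
\]
The $E_i$ are disjoint, so $c_{ij}=-c_{ji}\ne0$ for distinct $i,j\le n$. Thus \eqref{sign} holds, and there is a sextic $f$ which restricts to $f_0$ and to each $g_i^2$. Add to it a general multiple of $x_0x_1\cdots x_n$.

By Bertini's theorem, the singular points of $f$ lie on the reduced cubic curves $\{g_i=0\}\subset\Pi_i$, and off the plane $x_0=0$. We check that they are nodes.
\begin{itemize}
\item On exactly one of $\Pi_1,\dots,\Pi_n$, we have $f=g_i^2+x_iu$, and $u$ meets the cubic transversally at smooth points.
\item On exactly two, $g_i$ has a simple zero on $\Pi_i\cap\Pi_j$. The quadratic term of $f$ is $z^2+cx_ix_j$ in suitable coordinates, with $c$ general.
\item On three, the linear terms of the three cubics are $t_3-t_2$, $t_1-t_3$ and $t_2-t_1$ in suitable coordinates. The quadratic term is $\sum t_i^2-2\sum_{i<j}t_it_j$.
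\end{itemize}
So $X'=\{y^2=f\}$ is nodal, and each node lies on one of the planes $E_i=\{x_i=0,\ y=g_i\}$. These planes have finite pairwise intersections, so those through a given node have the same local class. Hence there is a projective small resolution $X$ on which $E$ is relatively ample. There the $E_i$ are disjoint planes with normal bundle $\mathcal O(-2)$, and $2A+E$ contracts them. We have $\Pic(X)=\Pic(S)$, and the construction is stable under relabelling.
\end{proof}

\begin{proposition}
Nos.\ 77 and 83--88 exist.
\end{proposition}

\begin{proof}
We construct a symmetric $X^+$ on which the classes $E_i=A-H_i$ are prime divisors. The invariants of these rows give $q(E)=-2n$. After descent by Lemma \ref{descent}, $E$ is an orbit of prime divisors which is not movable and differs from $E^+$. So it is contracted on the other side of the link. Then $\Cl(Y)$ has rank one, and the first half of Theorem \ref{main} identifies the row.

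\emph{Nos.\ 77, 84, 85.} Let $Y^+$ be in family 2-21, 2-32 or 2-12. Let $C^+$ be the intersection of general members of $|-K_{Y^+}-H_1|$ and $|-K_{Y^+}-H_2|$. Their strict transforms $E_1,E_2$ are disjoint. Since $2A=H^++E$, the class $A$ is positive on curves not contained in $E$. On $E_1$ it restricts to $H_2$, which is nef and big there, and similarly on $E_2$. So (i) and (ii) hold. The families with ordered classes $H_1,H_2$ are irreducible, so $X^+$ is symmetric.

\emph{Nos.\ 83, 86--88.} Take $S$ with lattice $\Lambda(a;1,\dots,1)$, where $(a,n)=(6,2)$, $(4,3)$ or $(4,4)$. It lies on $Q$ or $\PP^3$ and contains $n$ skew lines $E_i$. It contains no other line $\ell$, since $H-\ell$ moves and so $k(\ell)=0$. Put $H_i=H-E_i$.

The blow-up of $Q$ along two skew lines maps onto 2-32, and the blow-up of $\PP^3$ along three skew lines maps onto $(\PP^1)^3$ \cite{MM81}. These maps are given by the $H_i$, and they contract only the transversal lines. So they embed $S$ as an anticanonical divisor. It contains the rational curve $C_0=H^+-H$ of multidegree $(1,\dots,1)$.

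For Nos.\ 83 and 86, let $Y^+$ be the double cover branched along $S$, and let $C^+=C_0$. For No.\ 87, let $Y^+=(\PP^1)^3$, and take $C^+$ general in the free system $|H^++C_0|$ on $S$.

For No.\ 88, the four pencils $|H_i|$ embed $S$ in $(\PP^1)^4$ with degree $24$. Since $h^0(S,H^+)=14$, the surface lies on a pencil of divisors of multidegree $(1,1,1,1)$. These are irreducible, because $S$ projects to a surface of multidegree $(2,2,2)$ in any three factors. So $S$ is their complete intersection, and a general member $Y^+$ is smooth. Take $C^+$ general in $|3H-E|$. This system is free on $S$, being the pullback of $\mathcal O(1)$ from the right-hand end of No.\ 27.

In all four rows $S\in|-K_{X^+}|$ and $A|_S=H$, so (i) and (ii) hold. The class $-K_{Y^+}-H_i$ has $3,4,18,8$ sections on $Y^+$, and $2,3,17,7$ sections on $C^+$. So $A-H_i$ is effective. It is prime because $A^2\cdot(A-H_i)=1$. All choices vary in irreducible families which are stable under relabelling.
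\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Tables}\label{tables}

The tables describe the links over $\bar\kk$. Curves on $Y$ are smooth, rational and pairwise disjoint. Recall that $a=-K_X^3$, and that $\Delta$ is given by \eqref{disc}. Every row exists over a number field.

In Table 1, the threefold $Y^+$ and its centre have the same description as $Y$ and its centre. The rows of Table 2 may be read in either direction. In Table 3, the class group of $Y^+$ has rank $n$. A pair $(d^+,g^+)$ denotes a smooth irreducible curve of genus $g^+$ and of degree $d^+$ with respect to each $H_i$.

\begin{table}[ht]
\caption{$n^+=n$, equal ends}
\footnotesize
\begin{tabular}{|c|c|l|c|c||c|c|l|c|c|}
\hline
No.&$Y$&centre&$a$&$\Delta$&No.&$Y$&centre&$a$&$\Delta$\\ \hline\hline
1&$W_{10}$&2 lines&2&44&28&$\PP^3$&6 lines&4&84\\
2&$W_{14}$&2 lines&6&60&29&$W_{18}$&2 points&2&72\\
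3&$W_{14}$&3 lines&2&93&30&$V_3$&2 points&8&24\\
4&$W_{18}$&3 lines&6&117&31&$V_4$&2 points&16&32\\
5&$W_{18}$&4 lines&2&160&32&$V_4$&3 points&8&48\\
6&$W_{22}$&4 lines&6&192&33&$V_5$&3 points&16&60\\
7&$W_{22}$&5 lines&2&245&34&$V_5$&4 points&8&80\\
8&$W_{14}$&2 conics&2&72&35&$Q$&6 points&6&72\\
9&$W_{16}$&2 conics&4&80&36&$\PP^3$&4 points&32&32\\
10&$W_{22}$&3 conics&4&168&37&$\PP^3$&6 points&16&48\\
11&$W_{18}$&2 cubics&2&108&38&$\PP^3$&7 points&8&56\\
12&$W_{22}$&2 quartics&2&152&39&$W_6$&2 double points&2&24\\
13&$V_2$&2 lines&4&20&40&$W_8$&2 double points&4&32\\
14&$V_4$&4 lines&8&80&41&$W_8$&3 double points&2&48\\
15&$V_4$&5 lines&2&105&42&$W_{10}$&3 double points&4&60\\
16&$V_5$&4 lines&16&96&43&$W_{10}$&4 double points&2&80\\
17&$V_5$&6 lines&4&156&44&$W_{12}$&4 double points&4&96\\
18&$V_3$&2 conics&4&40&45&$W_{12}$&5 double points&2&120\\
19&$V_4$&2 conics&12&48&46&$W_{14}$&5 double points&4&140\\
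20&$V_4$&3 conics&2&84&47&$V_2$&4 double points&8&32\\
21&$V_4$&2 cubics&4&68&48&$V_2$&6 double points&4&48\\
22&$V_5$&2 quartics&4&104&49&$V_2$&7 double points&2&56\\
23&$Q$&3 lines&30&45&50&$T_3$&2 half-points&2&12\\
24&$Q$&6 lines&6&108&51&$T_{7/2}$&3 half-points&2&21\\
25&$Q$&3 conics&12&72&52&$T_4$&4 half-points&2&32\\
26&$Q$&2 quartics&2&88&53&$T_{9/2}$&5 half-points&2&45\\
27&$\PP^3$&4 lines&24&48&54&$V_2/\sigma$&8 half-points&4&32\\ \hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{$n^+=n$, different ends}
\footnotesize
\begin{tabular}{|c|c|l|c|c|c|l|}
\hline
No.&$Y$&centre&$a$&$\Delta$&$Y^+$&centre\\ \hline\hline
55&$V_3$&3 lines&6&45&$T_{15/2}$&3 half-points\\
56&$V_5$&3 conics&10&96&$W_{16}$&3 double points\\
57&$Q$&2 cubics&14&60&$T_{15}$&2 half-points\\
58&$\PP^3$&2 conics&28&32&$V_4$&2 double points\\
59&$Q$&5 points&14&60&$V_3$&5 double points\\ \hline
\end{tabular}
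\end{table}

\begin{table}[ht]
\caption{$n^+=1$}
\footnotesize
\begin{tabular}{|c|c|l|c|c|c|l|}
\hline
No.&$Y$&centre&$a$&$\Delta$&$Y^+$&centre\\ \hline\hline
60&$W_{12}$&2 lines&4&52&2-32&$(7,7)$\\
61&$W_{18}$&2 lines&10&76&2-32&$(5,2)$\\
62&$W_{22}$&2 lines&14&92&2-21&$(3,0)$\\
63&$W_{16}$&3 lines&4&105&3-13&$(5,3)$\\
64&$W_{22}$&3 lines&10&141&3-13&$(3,0)$\\
65&$W_{18}$&2 conics&6&88&2-21&$(6,2)$\\
66&$W_{22}$&2 cubics&6&124&2-32&$(5,0)$\\
67&$V_4$&3 lines&14&57&3-27&$(3,2)$\\
68&$V_5$&3 lines&22&69&3-13&$(1,0)$\\
69&$Q$&2 lines&38&28&2-32&$(1,0)$\\
70&$\PP^3$&3 lines&34&33&3-27&$(1,0)$\\
71&$V_5$&2 conics&20&56&2-21&point\\
72&$V_3$&2 lines&12&28&degree 14&double point\\
73&$\PP^3$&3 points&40&24&3-27&point\\
74&$Q$&4 points&22&48&degree 24&double point\\
75&$W_{12}$&2 double points&8&48&2-32&$(6,5)$\\
76&$W_{14}$&2 double points&10&56&2-12&$(2,0)$\\
77&$W_{16}$&2 double points&12&64&2-21&$(4,1)$\\
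78&$W_{12}$&3 double points&6&72&3-27&$(4,4)$\\
79&$W_{14}$&3 double points&8&84&3-13&$(4,2)$\\
80&$W_{14}$&4 double points&6&112&4-1&$(2,0)$\\
81&$V_3$&4 double points&16&48&4-1&point\\
82&$V_2$&3 double points&10&24&degree 12&double point\\
83&$T_7$&2 half-points&6&28&2-6&$(1,0)$\\
84&$T_7$&2 half-points&6&28&2-32&$(7,8)$\\
85&$T_9$&2 half-points&8&36&2-12&$(3,1)$\\
86&$T_{11/2}$&3 half-points&4&33&3-1&$(1,0)$\\
87&$T_{11/2}$&3 half-points&4&33&3-27&$(5,9)$\\
88&$T_6$&4 half-points&4&48&4-1&$(3,3)$\\ \hline
\end{tabular}
\end{table}

\clearpage

\end{document}
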